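# Powers control repetitivity exactly below complexity 2n

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dreher, Kesseböhmer, Mosbach, Samuel and Steffens asked which of the properties α-repetitive, α-repulsive and α-finite are equivalent for a subshift. We show that all three are equivalent whenever the subshift is aperiodic and $c=\limsup p(n)/n<2$. The threshold 2 is sharp for every $\alpha\ge1$. For $\alpha>1$ we determine the exact set of values that $c$ and the three associated constants can take together. At the threshold we determine exactly how far apart the exponents can be.

## 1. Introduction

### Definitions

Let $X$ be a nonempty two-sided subshift over a finite alphabet, with language $L$. One-sided subshifts with $\sigma Y=Y$ have the same languages, so everything below applies to them too. We call $X$ *aperiodic* if it has no periodic point. We use the following functions.

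- $p(n)$ is the number of words of length $n$ in $L$. The *slope* of $X$ is $c=\limsup p(n)/n$.
- $R(n)$ is the least $r$ such that every word of length $r$ in $L$ contains every word of length $n$ in $L$. It is $\infty$ if there is no such $r$.
- $Q(n)$ is the supremum of the integers $k$ such that $u^k\in L$ for some $u$ of length $n$.

A *repetition of type* $(t,h)$, where $t\ge1$ and $h\ge0$, is a word of $L$ of length $t+h$ whose prefix and suffix of length $h$ coincide. Following [GKMSS, DKMSS], for $\alpha\ge1$ put
$$R_\alpha=\limsup_{n\to\infty}\frac{R(n)}{n^\alpha},\qquad Q_\alpha=\limsup_{n\to\infty}\frac{Q(n)}{n^{\alpha-1}},\qquad \ell_\alpha=\liminf_{t+h\to\infty}\frac{t}{h^{1/\alpha}}.$$
The last limit runs over the types of repetitions with $h\ge1$. The subshift is *α-repetitive*, *α-finite* or *α-repulsive* if $R_\alpha$, $Q_\alpha$ or $\ell_\alpha$, respectively, lies in $(0,\infty)$. An infinite subshift with a periodic point has none of these properties.

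### Previous results

The three properties are equivalent for Sturmian subshifts, where $p(n)=n+1$ [GKMSS].

For general subshifts, [DKMSS] gives the equivalence of α-repulsive and α-finite, extending a lemma of [KLS], and the inequality $R_\alpha\ge Q_\alpha$. It also shows, using $l$-Grigorchuk subshifts, that α-repetitive is a different property. For example, $l_n=b^n$ gives a subshift of slope $5/2$ that is $b$-finite and $b^2$-repetitive.

Other special families are also understood. Sell [S] computed $R$ and characterised α-repetitivity for all simple Toeplitz subshifts. Arnoux–Rauzy subshifts are treated in [DZ, CC], and see also [EPS]. They show that bounded powers do not imply linear repetitivity when $p(n)=2n+1$.

Among general results, Masáková and Pelantová [MP] bound $R$ from below in terms of powers, with equality infinitely often in the Sturmian case. Results of Ormes and Pavlov [OP] imply that a transitive aperiodic subshift with $\liminf(p(n)-2n)=-\infty$ is minimal, so that $R$ is finite. Creutz and Pavlov [CP] describe the structure of minimal subshifts of slope less than $3/2$. To my knowledge, no upper bound for $R$ in terms of powers was known under a hypothesis on the slope alone.

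### New results

For aperiodic $X$, let $g(h)$ be the least $t$ such that a repetition of type $(t,h)$ exists. The function $g$ is nondecreasing, satisfies $g(h)\le p(h)$ by the pigeonhole principle, and tends to infinity by compactness. Put
$$\omega(m)=\max\{h: g(h)\le m\},\qquad M(m)=\max\{2m,\ m+1+\omega(m)\}.$$
Thus $M$ depends only on the repetitions in $L$.

**Theorem A.** *Let $X$ be aperiodic. Then $R(n)\ge M(n)$ for all $n\ge 1$, and*
$$p(m)\le 2m+1-n\quad\Longrightarrow\quad R(n)\le M(m).$$

The lower bound is a variant of those in [MP, DKMSS]. The upper bound is the new part. For Sturmian subshifts one may take $m=n$, and both bounds are equalities. Neither minimality nor transitivity is assumed.

**Theorem B.** *Let $X$ be aperiodic with slope $c<2$. For every $\alpha\ge1$, the properties α-repetitive, α-repulsive and α-finite are equivalent. Moreover,*
$$Q_\alpha\le R_\alpha\le \frac{Q_\alpha}{(2-c)^{\alpha}}\quad(\alpha>1),\qquad\quad M_1\le R_1\le \frac{M_1}{2-c},$$
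*where $M_1=\max\{2,1+1/\ell_1\}$. In particular, if $X$ has bounded powers, it is linearly repetitive.*

For $\alpha>1$ the next theorem lists all relations between the four invariants. We use the conventions $0^{-\alpha}=\infty$ and $\infty^{-\alpha}=0$.

**Theorem C.** *Fix $\alpha>1$. A quadruple $(c,\ell_\alpha,Q_\alpha,R_\alpha)\in[1,\infty]\times[0,\infty]^3$ is attained by an aperiodic subshift if and only if*

1. *$Q_\alpha=\ell_\alpha^{-\alpha}$;*
2. *$Q_\alpha\le R_\alpha$;*
3. *if $c<2$, then $R_\alpha\le(2-c)^{-\alpha}Q_\alpha$.*

For $\alpha=1$ we do not determine the whole set of quadruples, but the factor $1/(2-c)$ is still optimal (Remark 7). The last theorem describes the threshold.

**Theorem D.** *Let $\alpha\ge1$.*

1. *Let $0<\theta<1$ and $\beta\ge1$. There is an α-finite, β-repetitive subshift with $p(m)\le2m-m^\theta$ for all large $m$ if and only if $\alpha\le\beta\le\alpha/\theta$.*
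2. *For every function $\delta(m)=o(m)$, there is an α-finite subshift that is not α-repetitive and has $p(m)\le2m-\delta(m)$ for all large $m$.*
3. *For every $H:\mathbb N\to\mathbb N$, there is an α-finite subshift with $p(m)\le 2m$ for all large $m$ and $R(n)\ge H(n)$ for infinitely many $n$.*

All examples in Theorems C and D can be taken binary, minimal and uniquely ergodic.

We use two classical facts.

- A one-sided word that is not eventually periodic has at least $m+1$ factors of length $m$. The complexity of an aperiodic subshift is strictly increasing [MH].
- A minimal subshift with $\liminf(p(m)-2m)=-\infty$ is uniquely ergodic [B].

A *window* of a word means a factor at a specified position.

## 2. Proofs of Theorems A and B

The first lemma is an exact form of the equivalence in [DKMSS].

**Lemma 1.** *If $X$ is aperiodic and $\alpha\ge1$, then*
$$\ell_\alpha^{-\alpha}=\limsup_{h\to\infty}\frac h{g(h)^\alpha}=\limsup_{m\to\infty}\frac{\omega(m)}{m^\alpha}.$$
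*For $\alpha>1$ this number equals $Q_\alpha$. Also $\ell_1^{-1}\le Q_1\le\ell_1^{-1}+1$.*

*Proof.* By definition, $\ell_\alpha^{-\alpha}$ is the upper limit of $h/t^\alpha$ over all types. For fixed $h$ this ratio is largest at $t=g(h)$ and tends to $0$ as $t\to\infty$. This gives the first equality.

For fixed $t$ only finitely many $h$ occur. Let $h(t)$ be the largest. Then $\ell_\alpha^{-\alpha}=\limsup h(t)/t^\alpha$. The remaining claims follow from $\omega(m)=\max_{t\le m}h(t)$ and $Q(t)=1+\lfloor h(t)/t\rfloor$. ∎

The next lemma counts words by the rightmost occurrence of a factor, as in [OP].

**Lemma 2.** *Let $X$ be aperiodic, $u\in L$ and $|u|=n\le m$. At least $m-n+1$ words of length $m$ in $L$ contain $u$.*

*Proof.* Take $x\in X$ containing $u$. Suppose that $u$ occurs at some position $i$ but at none of $i+1,\dots,i+m-n$. There are $m-n+1$ windows of length $m$ containing this occurrence. They are distinct words, since their rightmost occurrences of $u$ are at different places.

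Otherwise, in some right-infinite tail of $x$, every window of length $m$ contains $u$. This tail is not eventually periodic, because $X$ is aperiodic. It therefore has at least $m+1$ factors of length $m$. ∎

The third lemma is a consequence of de Luca's description of the complexity of a finite word [dL]. We include a proof.

**Lemma 3.** *Let $W$ be a word of length $N\ge2m$ with at most $m$ factors of length $m$. Then two of its $m+1$ windows of length $N-m$ coincide.*

*Proof.* Let $f(i)$ be the number of factors of $W$ of length $i$. For $i<N$,
$$f(i+1)-f(i)=S(i)-K(i).$$
Here $S(i)$ is the sum, over the right special factors of length $i$, of the number of right extensions minus one. The term $K(i)$ is $1$ if the suffix of length $i$ occurs only once in $W$, and $0$ otherwise.

Since $f(0)=1$ and $f(m)\le m$, some $j<m$ satisfies $S(j)\le K(j)$. We claim that $S(i)\le K(i)$ for $j\le i<N$. If $S(j)=0$, no factor of length at least $j$ is right special, and the claim holds.

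Otherwise $S(j)=K(j)=1$. There is then a unique right special factor $v$ of length $j$. It has exactly two extensions and is not a suffix of $W$. Let $x$ be the letter following its last occurrence.

Every later window of length $j$ has at most one right extension. An earlier occurrence of $vx$ would therefore be followed by the same letters as the last one. This would give a second occurrence of the suffix of length $j$, which is impossible. So $vx$ occurs only once.

A right special factor of length $i\ge j$ ends in $v$ and can be followed by $x$. Hence there is at most one such factor, and $S(i)\le1=K(i)$. This proves the claim.

Thus $f$ is nonincreasing from $j$ on, and $f(N-m)\le f(m)\le m$. ∎

**Proof of Theorem A.** We have $R(n)\ge p(n)+n-1\ge2n$. Take a repetition of type $(t,\omega(n))$ with $t\le n$, and extend it in $L$ by $n-t$ letters on the right. The resulting word has length $n+\omega(n)$. It has at most $t+(n-t)<p(n)$ factors of length $n$. Hence $R(n)>n+\omega(n)$, and so $R(n)\ge M(n)$.

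Now suppose $p(m)\le2m+1-n$. Since $p(m)\ge m+1$, we have $m\ge n$. Suppose that $W\in L$ has length $N=M(m)$ and omits some $u\in L$ of length $n$. By Lemma 2, the number of factors of $W$ of length $m$ is at most
$$p(m)-(m-n+1)\le m.$$
Lemma 3 gives $g(N-m)\le m$. Thus $N\le m+\omega(m)<M(m)$, a contradiction. ∎

**Proof of Theorem B.** Fix $c<c'<2$ and put $m=\lceil n/(2-c')\rceil$. For large $n$ we have $p(m)\le c'm\le2m-n$. Hence
$$M(n)\le R(n)\le M\big(\lceil n/(2-c')\rceil\big).$$
By Lemma 1, $\limsup M(n)/n^\alpha$ equals $Q_\alpha$ for $\alpha>1$ and $M_1$ for $\alpha=1$. Letting $c'\downarrow c$ gives the inequalities.

For $\alpha>1$ the equivalence now follows from $Q_\alpha=\ell_\alpha^{-\alpha}$. For $\alpha=1$ we always have $Q_1\ge1$, $R_1\ge2$ and $\ell_1\le c$, the last because $g\le p$. So each of the three properties is equivalent to $\ell_1>0$. ∎

## 3. A construction

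We follow the evolution of Rauzy graphs, as in [AR]. To the usual Sturmian moves we add a move that inserts a rare defect into a periodic word.

### Frames and moves

The binary de Bruijn graph of order $z$ has the words of length $z$ as vertices and the words of length $z+1$ as edges. A word of length $m\ge z$ is the same thing as a walk with $m-z$ edges.

A *frame* is a triple $(A,B,Z)$ of binary words, of lengths $a,b\ge1$ and $z\ge0$, with the following properties:

- $Z$ is a prefix of both $AZ$ and $BZ$;
- the closed walks $AZ$ and $BZ$ in the graph of order $z$ are distinct simple cycles whose only common vertex is $Z$.

We call these cycles the *loops* $A$ and $B$. An example is $(0,1,\varepsilon)$, where $\varepsilon$ is the empty word.

Given a frame, let $\varphi$ be the morphism $0\mapsto A$, $1\mapsto B$. The word $\varphi(y)Z$ is the walk that runs through the loops in the order $y$. The bi-infinite concatenations of $A$ and $B$ form a subshift $Y(A,B)$, whose points are the bi-infinite walks on the two loops.

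The *defect* of the frame is the word $U$ of length
$$n=z+2$$
formed by the last edge of loop $B$ followed by its first edge. Occurrences of $U$ in $\varphi(y)Z$ correspond exactly to occurrences of $11$ in $y$.

Call a binary word $w$ *admissible* if it is primitive, begins with $1$, and $ww$ does not contain $11$. Such a word ends with $0$. Define the moves
$$\begin{aligned}
E&:(A,B,Z)\mapsto(B,\ A,\ Z),\\
G&:(A,B,Z)\mapsto(A,\ AB,\ AZ),\\
D_w&:(A,B,Z)\mapsto(\varphi(w),\ \varphi(w1),\ \varphi(w1)Z)\qquad(w\text{ admissible}).
\end{aligned}$$
Let $S_s$ denote $s\ge1$ moves $G$ followed by $E$. Its result is $(A^sB,A,A^sZ)$. For a move $D_w$ we write $q=|\varphi(w)|$, and $z'=z+q+b$ for the new value of $z$.

**Lemma 4.** *Each move takes frames to frames.*

*Proof.* This is clear for $E$. The prefix conditions are immediate for $G$. For $D_w$ they hold because $w1$ is a prefix of $ww1$ and of $w1w1$. It remains to check that the vertices on the new loops are distinct. We view them as walks in the old graph.

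For $G$, the new vertices are walks with $a$ edges. In $AAZ$, those at offsets $0,\dots,a-1$ start at different vertices and stay in loop $A$. In $ABAZ$, those at offsets $1,\dots,a+b-1$ start at different vertices, and each uses an edge of loop $B$. So all of them are distinct.

For $D_w$, the new vertices are walks with $q+b$ edges. The periodic walk $\varphi(w)^\infty$ has least period $q$, because a period must preserve the visits to $Z$ and $w$ is primitive. So the windows of $\varphi(ww1)Z$ at offsets $0,\dots,q-1$ are distinct. None contains $U$. The windows of $\varphi(w1w1)Z$ at offsets $1,\dots,q+b-1$ each contain $U$ exactly once, at different places. ∎

### The limit subshift

Start from $(0,1,\varepsilon)$ and apply an infinite sequence of moves in which $S_1S_1$ occurs infinitely often. No move decreases $\min(a,b)$, and $S_1S_1$ at least doubles it. So $\min(a,b)\to\infty$. The subshifts $Y(A,B)$ are nested. Let $X$ be their intersection, which is nonempty by compactness.

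A point of period $t$ would give a closed walk of length $t$ in every frame. This is impossible, so $X$ is aperiodic. Consequently each point of $X$ traverses both loops of every frame. In particular $AZ,BZ\in L$, and $X$ and $Y(A,B)$ have the same words of length at most $z+1$.

The *excess* $e(m)=p(m)-m-1$ is nonnegative and nondecreasing. Counting vertices and edges gives, for every frame in the sequence,
$$e(z)=e(z+1)=a+b-z-2.\tag{1}$$
We call this number the excess of the frame.

**Lemma 5.** *Consider a frame in the sequence.*

*(a) If the next move is $S_s$, then $e$ is constant on $[z,z+sa+1]$, and $g(h)=a$ for $z<h\le z+sa$. If moreover $s=1$ and $a\ge b$, then $g(h)>h/3$ on this range.*

*(b) Suppose the next move is $D_w$, and let $\pi$ be the complexity function of $\varphi(w)^\infty$. Occurrences of $U$ in points of $X$ are at least $q+b$ apart. Every word of $L$ that is longer than $z$ and omits $U$ is a factor of $\varphi(w)^\infty$. Moreover,*
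$$n\le q\le z'\le3q,\qquad e(z')=q-n,$$
$$p(m)=\pi(m)+m-n+1\qquad(n-1\le m\le z').\tag{2}$$

*(c) If the next moves are $D_w$ and then $S_s$, then $R(n)>sq$.*

*Proof.* (a) It suffices to treat one move $G$. This move preserves the right side of (1), so $e$ is constant by monotonicity.

A repetition of type $(t,h)$ with $h>z$ is a walk of period $t$ with at least $t+1$ edges. Its first $t$ edges form a closed walk. If they all lay in loop $B$, the repetition would contain $U$. But $U$ does not occur in $Y(A,AB)$. So the closed walk contains loop $A$, and $t\ge a$. Conversely, $AAZ\in L$ is a repetition of type $(a,z+a)$.

For the last assertion, (1) gives $z<2a$, so $h\le z+a<3a$.

(b) In a bi-infinite concatenation of $w$ and $w1$, the factor $11$ occurs exactly across the right end of each block $w1$. This gives the spacing of $U$. A factor without $11$ lies in some $w^i1$, which is a factor of $w^\infty$. This gives the claim about words omitting $U$.

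The inequalities follow from $q\ge a+b\ge n$. The value of $e(z')$ follows from (1) for the new frame.

For (2) we may count words of $Y(\varphi(w),\varphi(w1))$. Those omitting $U$ number $\pi(m)$. Each occurrence of $U$ is the centre of an occurrence of $\varphi(w1w1)Z$, which has $q+b$ edges on either side of its centre. So the words of length $m\le z'$ containing $U$ are the $m-n+1$ windows of this word that contain $U$. They are distinct, because $U$ occurs in this word only once.

(c) Both $U$ and $\varphi(w)^s$ belong to $L$, and the second omits the first. ∎

All subshifts constructed below have $\liminf e(m)/m=0$. By Theorem A, $R$ is then finite, so they are minimal. By [B] they are uniquely ergodic.

## 4. Proof of Theorem C

Necessity follows from Lemma 1 and Theorems A and B. For sufficiency, we first compute the effect of one family of defect moves. For an integer $d\ge1$ and a real $\lambda\ge1$, put
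$$\gamma(1,\lambda)=2-\frac1\lambda,\qquad \gamma(d,\lambda)=\frac{d+2-1/\lambda}{2}\quad(d\ge2).$$
The function $\gamma$ takes every value in $[1,\infty)$.

**Lemma 6.** *Suppose that a frame has excess at most $a$ and satisfies $ra\le b\le(r+1)a$. Let the next move be $D_w$, where*
$$w=10^{j+1}\,10^{j+2}\cdots10^{j+d},\qquad j=\lfloor(\lambda-1)r\rfloor.$$
*Then, as $r\to\infty$, with implied constants depending only on $d$ and $\lambda$,*
$$\frac qn=d\lambda+O(1/r),\qquad \max_{n-1\le m\le z'}\frac{p(m)}m=\gamma(d,\lambda)+O(1/r),\qquad z'=O(ra).$$

*Proof.* The word $w$ is admissible. By (1), both $n$ and $b$ equal $ra+O(a)$. Hence
$$ja=(\lambda-1)n+O(a),\qquad q=d\lambda n+O(a),\qquad z'=(d\lambda+2)n+O(a).$$

We next list the right special factors of $w^\infty$. A factor containing two letters $1$ determines its position modulo $|w|$, so it is not right special. Checking the factors of the forms $0^t$ and $0^s10^t$ shows that the nonempty right special factors are exactly the nonempty suffixes of the following $d$ words:
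$$v_0=0^{j+d-1},\qquad v_1=0^{j+d-1}10^{j+1}\ \ (\text{if }d\ge2),\qquad v_i=0^{j+i-1}10^{j+i}\ \ (2\le i<d).$$

A factor of $\varphi(w)^\infty$ of length $m>z$ is right special exactly when its walk ends at $Z$ and the list of loops it meets is right special in $w^\infty$. These factors are therefore the suffixes of length $m$ of the words $\varphi(v_i)Z$.

For $i\ge1$, such a suffix coincides with that of $\varphi(v_0)Z$ when $m\le z+(j+i)a$. For larger $m$ it differs from all the others, by the position of its last edge in loop $B$. Thus, for $m>z$, the difference $\pi(m+1)-\pi(m)$ is the number of intervals containing $m$ among
$$\big(z,\ z+(j+d-1)a\big],\qquad \big(z+(j+i)a,\ z+|\varphi(v_i)|\big]\quad(1\le i<d).$$
Up to errors $O(a)$ in the endpoints, the first interval is $(n,\lambda n]$ and the others are $(\lambda n,2\lambda n]$. Also $\pi(n-1)=a+b=n+O(a)$. By (2), for $n-1\le m\le z'$,
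$$p(m)=\min\{m,\lambda n\}+(d-1)\min\{(m-\lambda n)^+,\lambda n\}+m-n+O(a).$$

The main term divided by $m$ is monotone between its break points and nonincreasing after the last one. Its value is $1$ at $m=n$ and $2-1/\lambda$ at $m=\lambda n$. For $d\ge2$ there is a further break point $m=2\lambda n$, which is below $z'$ for large $r$. The value there is $\gamma(d,\lambda)\ge2-1/\lambda$. Since $a/n=O(1/r)$, the lemma follows. ∎

### The blocks

Fix $\alpha>1$ and arbitrary sequences of integers $d_k\ge1$ and reals $\lambda_k\ge1$, $\kappa_k>0$. We construct $X$ with
$$c=\limsup_k\gamma(d_k,\lambda_k),\qquad Q_\alpha=\limsup_k\kappa_k,\qquad R_\alpha=\limsup_k\kappa_k(d_k\lambda_k)^\alpha.\tag{3}$$

The $k$-th block of moves consists, in order, of:

1. $N_k\ge2$ moves $S_1$;
2. the moves $S_{r_k}$ and $E$;
3. the move $D_w$ of Lemma 6 with parameters $d_k,\lambda_k,r_k$, whose values of $n,q,z'$ we call $n_k,q_k,z_k'$;
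4. the move $S_{s_k}$, where $s_k=\lceil\kappa_kq_k^{\alpha-1}\rceil$.

Let $e_k$ be the excess at the start of the block, and let $z_k''=z_k'+s_kq_k$ be the value of $z$ at its end. Let $a_k,y_k$ be the values of $a,z$ after step 1. Both tend to infinity with $N_k$.

Throughout step 1 we have $a\ge b$. So after step 2 we have $a=a_k$ and $r_ka\le b\le(r_k+1)a$, and the excess is still $e_k$.

First choose $r_k$ so large that the two errors $O(1/r)$ in Lemma 6 are at most $1/k$. Provided $e_k\le a_k$, that lemma applies and gives $z_k'\le K_ka_k$, with $K_k$ independent of $N_k$. Then choose $N_k$ so large that
$$e_k\le a_k/k,\qquad K_k\le\log y_k.$$
It follows that $e_k/n_k\to0$ and
$$n_k\le q_k\le z'_k\le n_k\log n_k,\qquad z_k''=\kappa_kq_k^\alpha+O(n_k\log n_k).\tag{4}$$
From here on, implied constants do not depend on $k$.

**The slope.** On $[z_k',n_{k+1}-1]$ the excess is constant, equal to $e_{k+1}=q_k-n_k$. So $p(m)/m$ decreases there. Lemma 6 covers the remaining ranges and gives the formula for $c$. Also $e(n_k-1)=e_k$, so $\liminf e(m)/m=0$.

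**The powers.** Put $J_k=(z_k',z_k'']$. By Lemma 5(a), $g=q_k$ on $J_k$, and $g(h)>h/3$ on the range of step 1. On $(y_k,z_k']$ we have $g(h)\ge a_k\ge h/K_k$. Thus
$$g(h)\ge h/\log h\quad\text{for all large }h\notin\textstyle\bigcup_kJ_k.\tag{5}$$
Since $\alpha>1$, Lemma 1 and (4) give
$$Q_\alpha=\limsup_k z_k''/q_k^\alpha=\limsup_k\kappa_k.$$

**The repetitivity.** Lemma 5(c) gives $R(n_k)\ge\kappa_kq_k^\alpha$. This proves the lower bound for $R_\alpha$ in (3).

For the upper bound put $\nu_k=n_k-e_k$, so that $\nu_k/n_k\to1$. Given $\nu$ with $\nu_k\le\nu<\nu_{k+1}$, let
$$m=\max\{z_k',\ \nu+e_{k+1}\}.$$
Then $z_k'\le m<n_{k+1}$, so $p(m)=m+1+e_{k+1}\le2m+1-\nu$. Theorem A gives $R(\nu)\le2m+\omega(m)$. By (4), $m\le\nu+z'_k=O(\nu\log\nu)$.

The number $h=\omega(m)$ satisfies $g(h)\le m<q_{k+1}$, so $h\le z_{k+1}'$. Hence either $h\le z_k''$, or (5) applies and gives $h=O(m\log m)$. Therefore
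$$R(\nu)\le z_k''+O(\nu\log^2\nu),\qquad \frac{R(\nu)}{\nu^\alpha}\le\kappa_k\Big(\frac{q_k}{\nu_k}\Big)^\alpha+o(1).$$
As $q_k/\nu_k=(1+o(1))d_k\lambda_k$, this completes the proof of (3).

### Choice of parameters

Let the prescribed quadruple satisfy conditions 1–3 of Theorem C.

For odd $k$, choose $d_k,\lambda_k$ with $\gamma(d_k,\lambda_k)\to c$, and put $\kappa_k=k^{-1}(d_k\lambda_k)^{-\alpha}$.

For even $k$, choose $0<\kappa_k\le\rho_k<\infty$ tending to the prescribed values of $Q_\alpha$ and $R_\alpha$, respectively. If $c<2$, condition 3 lets us also require $\rho_k\le(2-c)^{-\alpha}\kappa_k$. Put $d_k=1$ and $\lambda_k=(\rho_k/\kappa_k)^{1/\alpha}$. Then $\gamma(1,\lambda_k)\le c$.

By (3) and Lemma 1, $X$ has the prescribed invariants. ∎

**Remark 7 (optimality for α = 1).** Let $1<c<2$ and $1\le\lambda<1/(2-c)$. Use the same blocks with $d_k=1$ and constant parameters $\lambda,r,s$. For large $r$ the slope is at most $c$. The bounds on $g$ above give $M_1\le s+K$, with $K$ depending only on $\lambda$ and $r$. Lemma 5(c) gives $R_1\ge s(\lambda-O(1/r))$. Letting $s\to\infty$, then $r\to\infty$, then $\lambda\to1/(2-c)$ shows that the factor $1/(2-c)$ in Theorem B cannot be lowered.

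## 5. Proof of Theorem D

We now insert the defect into a long Fibonacci word. This makes the defect very rare without creating large powers of short words.

**Proposition 8.** *Let $\alpha\ge1$, $F(n)/n\to\infty$ and $\delta(m)=o(m)$. Suppose that for all large $n$,*
$$\delta(m)\le n/2\quad\text{whenever }m\le3F(n).\tag{6}$$
*Then there is a binary, minimal, uniquely ergodic subshift that is α-finite and α-repulsive and satisfies*
$$p(m)\le2m-\delta(m)\ \text{ for all large }m,\qquad R(n)\ge(F(n)/2)^\alpha\ \text{ for infinitely many }n.$$

*Proof.* The $k$-th block consists of $N_k\ge2$ moves $S_1$, a move $D_w$, and the move $S_s$ with $s=\lceil q^{\alpha-1}\rceil$.

Let $(A,B,Z)$ be the frame just before $D_w$, let $e$ be its excess, and let $n=n_k=z+2$. The two preceding moves $S_1$ ensure $b\le a\le2b$. The excess does not depend on $N_k$, so we can choose $N_k$ such that
$$e+2\le n/(2k),\qquad F(n)\ge2n.$$
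In particular $a+b=n+e\le F(n)$. The limit subshift has $\liminf e(m)/m=0$, so it is minimal and uniquely ergodic.

**Choice of $w$.** Let $\tilde X$ be the subshift obtained by continuing from $(A,B,Z)$ with the move $S_1$ forever. By Lemma 5(a), its functions satisfy
$$\tilde p(m)=m+1+e\quad(m\ge z),\qquad \tilde g(h)>h/3\quad(h>z).\tag{7}$$
The first words of its frames are $A_i=\varphi(f^i(0))$, where $f$ is the Fibonacci morphism $0\mapsto01$, $1\mapsto0$.

We have $|A_1|=a+b$ and $|A_{i+1}|\le2|A_i|$. So some $i\ge1$ satisfies $F(n)/2<|A_i|\le F(n)$. The Fibonacci word $f^i(0)$ is primitive, begins with $0$, contains $1$ and omits $11$. Let $w$ be a cyclic shift of it that begins with $1$. Then $w$ is admissible and $q=|A_i|$. Lemma 5(c) gives
$$R(n)>sq\ge q^\alpha\ge(F(n)/2)^\alpha.$$

Since $f^3(0)=01001$, the word $A_{i+3}$ contains $A_iA_i$. Therefore
$$\text{every factor of }\varphi(w)^\infty\text{ of length at most }q\text{ occurs in }\tilde X.\tag{8}$$

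**The complexity.** By (7), (8) and $\pi\le q$, we have $\pi(m)\le m+1+e$ for all $m\ge z$. So (2) gives
$$p(m)\le2m-n+e+2\le2m-n/2\qquad(n-1\le m\le z').$$
For $z'\le m<n_{k+1}$ we have $p(m)=m+1+q-n$. This is also at most $2m-n/2$, and it is at most $4m/3$ if $m>3q$.

Now let $k$ be large and $n_k-1\le m<n_{k+1}$. If $m\le3F(n)$, then $p(m)\le2m-\delta(m)$ by (6). Otherwise $m>3q\ge z'$, and $p(m)\le4m/3\le2m-\delta(m)$ because $\delta(m)=o(m)$.

**The powers.** We claim that $g(h)>h/20$ for $z<h\le z'$. Suppose instead that $W$ is a repetition of type $(t,h)$ with $h$ in this range and $h\ge20t$. Its first $t$ edges form a closed walk, so
$$t\ge b\ge(a+b)/3>z/3.$$
Hence $|U|=z+2\le4t$. Also $20t\le z'\le3q$, so $6t\le q$.

If $U$ occurred in $W$, then by periodicity and $|W|\ge21t$ it would have two occurrences at distance $t<q+b$. This contradicts Lemma 5(b). So $W$ omits $U$ and is a factor of $\varphi(w)^\infty$.

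By (8), the prefix of $W$ of length $6t$ is then a repetition of type $(t,5t)$ in $\tilde X$. Since $5t>z$, this contradicts (7). The claim follows.

By Lemma 5(a), $g(h)>h/3$ during the $N_k$ initial moves, and $g(h)=q$ on $(z',z'+sq]$. Finally,
$$q^\alpha\le z'+sq\le5q^\alpha.$$
Together these bounds give $1\le\limsup h/g(h)^\alpha<\infty$. By Lemma 1 the subshift is α-repulsive and α-finite. ∎

**Proof of Theorem D.**

(1) Let $X$ be α-finite with $p(m)\le2m-m^\theta$ for large $m$. Then $X$ is aperiodic, and Lemma 1 gives $0<\limsup M(m)/m^\alpha<\infty$. Theorem A, with $m=\lceil n^{1/\theta}\rceil$, yields
$$R_\alpha>0,\qquad R(n)=O(n^{\alpha/\theta}).\tag{9}$$
So if $X$ is β-repetitive, then $\alpha\le\beta\le\alpha/\theta$.

Conversely, let $\alpha<\beta\le\alpha/\theta$. Apply Proposition 8 with
$$\delta(m)=m^{\alpha/\beta}\ge m^\theta,\qquad F(n)=\tfrac13(n/2)^{\beta/\alpha}.$$
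The resulting subshift has $R_\beta>0$. By (9), with $\alpha/\beta$ in place of $\theta$, it has $R_\beta<\infty$. For $\beta=\alpha$, take a Sturmian subshift that is α-finite and α-repetitive. These exist for $\alpha>1$ by [GKMSS], and the Fibonacci subshift serves for $\alpha=1$.

(2) For each fixed $C$ we have $\max_{m\le Cn}|\delta(m)|=o(n)$. So (6) holds for some $F$ with $F(n)/n\to\infty$ slowly enough. Proposition 8 then gives an α-finite subshift with the required complexity and $R_\alpha=\infty$.

(3) Apply Proposition 8 with $\delta=0$ and $F(n)=2H(n)+n^2$. ∎
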